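\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\cH{{\mathcal H}}

\begin{document}

\title[A short proof of a variant of Hilbert's inequality]{A short proof of a variant of Hilbert's inequality and the norm of the Hilbert matrix on $K^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp inequality
\[
\sum_{m,n=1}^{\infty}\Big(\frac nm\Big)^{\frac1q-\frac1p}\frac{a_mb_n}{m+n-1}\leq\frac{\pi}{\sin\frac{\pi}{p}}\Big(\sum_{m=1}^{\infty}a_m^p\Big)^{\frac1p}\Big(\sum_{n=1}^{\infty}b_n^q\Big)^{\frac1q}
\]
of Daskalogiannis, Galanopoulos and Papadimitrakis, which determines the norm of the Hilbert matrix on the Hardy--Littlewood space $K^p$. We write the double sum as the integral of a product of two power series and estimate each series separately. The constant appears as $\Gamma(\frac1p)\Gamma(\frac1q)$. Every upper estimate comes from H\"older's inequality, and no numerical verification is needed.
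\end{abstract}

\maketitle

\section{Preliminaries}

Throughout, $1<p<\infty$ and $\frac1p+\frac1q=1$. The Hilbert matrix
\[
\cH=\Big(\frac1{m+n-1}\Big)_{m,n\geq1}
\]
has norm $\pi/\sin\frac\pi p$ on $\ell^p$. This is the content of Hilbert's inequality \cite[Th.~323]{HLP}.

The matrix also acts on functions analytic in the unit disc $\mathbb D$, through their Taylor coefficients. We number the coefficients from $1$, so that
\[
f(z)=\sum_{m=1}^\infty c_mz^{m-1},\qquad
\cH(f)(z)=\sum_{n=1}^\infty\Big(\sum_{m=1}^\infty\frac{c_m}{m+n-1}\Big)z^{n-1},
\]
whenever the inner series converge. Diamantopoulos and Siskakis \cite{DS} studied this operator on the Hardy space $H^p$, and Dostani\'c, Jevti\'c and Vukoti\'c \cite{DJV} showed that its norm there is again $\pi/\sin\frac\pi p$.

The Hardy--Littlewood space $K^p$ is the Banach space of those $f$ for which
\[
\|f\|_{K^p}=\Big(\sum_{m=1}^\infty m^{p-2}|c_m|^p\Big)^{\frac1p}
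\]
is finite. It contains $H^p$ when $p\leq2$ and is contained in $H^p$ when $p\geq 2$ \cite[Th.~6.2, 6.3]{Duren}. Daskalogiannis, Galanopoulos and Papadimitrakis \cite{DGP} found the norm of $\cH$ on $K^p$ by establishing a weighted form of Hilbert's inequality. Their two results are Theorems \ref{main} and \ref{norm} below. Our contribution is a simpler proof of the first, of which the second is a reformulation.

We shall need the binomial series
\begin{equation}\label{binomial}
\sum_{m=1}^\infty\frac{\Gamma(m-1+s)}{\Gamma(m)}\,t^{m-1}=\frac{\Gamma(s)}{(1-t)^{s}},\qquad s>0,\quad 0\leq t<1,
\end{equation}
the Beta integral
\begin{equation}\label{beta}
\int_0^1t^{x-1}(1-t)^{y-1}\,dt=\frac{\Gamma(x)\Gamma(y)}{\Gamma(x+y)},\qquad x,y>0,
\end{equation}
and Euler's formula $\Gamma(\frac1p)\Gamma(\frac1q)=\pi/\sin\frac\pi p$.

We shall also use Wendel's inequality \cite{Wendel}, which takes one line to prove. If $x>0$ and $0\leq s<1$, then H\"older's inequality gives
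\[
\Gamma(x+s)=\int_0^\infty(u^xe^{-u})^s(u^{x-1}e^{-u})^{1-s}\,du\leq\Gamma(x+1)^s\,\Gamma(x)^{1-s}=x^s\,\Gamma(x).
\]
Taking $x=m$ and $x=m-s$, we obtain
\begin{equation}\label{wendel}
\frac{\Gamma(m+s)}{\Gamma(m)}\leq m^s,\qquad\frac{\Gamma(m)}{\Gamma(m-s)}\leq m^s,\qquad m\geq1,\quad0\leq s<1.
\end{equation}

\section{The variant of Hilbert's inequality}

Yang \cite{Yang2004,Yang2005} proved analogues of Theorem \ref{main} in which the kernel is homogeneous in $m,n$, or in $m-\frac12,n-\frac12$. The kernel below has neither property. The only earlier proof that we know is that of \cite{DGP}. There the kernel is divided unevenly between the two factors in H\"older's inequality, according to a free parameter. Two convexity arguments reduce the problem to a pair of integral inequalities. These are then verified on three ranges of $p\geq2$, with a different value of the parameter on each range and numerical estimates at the endpoints.

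We keep the idea of an uneven division, but apply it to the integral $\int_0^1f(t)g(t)\,dt$, where it amounts to inserting a power of $t$. The other ingredients are classical. This integral approach to Hilbert's inequality goes back to Fej\'er and Riesz \cite{FR}, and to Hardy and Littlewood \cite{HL}, who compared $\int_0^1f(t)^p\,dt$ with $\|f\|_{K^p}^p$. Our estimate of each factor is a Schur test \cite{Schur} with binomial coefficients as the test sequence. For related uses of the binomial series with Hilbert-type matrices, see Bennett \cite{Bennett} and Jin \cite{Jin}. What makes the proof short is the choice of the power of $t$, after which \eqref{wendel} is all that is needed.

\begin{theorem}\label{main}
For all non-negative sequences $(a_m)\in\ell^p$ and $(b_n)\in\ell^q$,
\begin{equation}\label{variant}
\sum_{m,n=1}^{\infty}\Big(\frac nm\Big)^{\frac1q-\frac1p}\frac{a_mb_n}{m+n-1}\leq\frac{\pi}{\sin\frac{\pi}{p}}\Big(\sum_{m=1}^{\infty}a_m^p\Big)^{\frac1p}\Big(\sum_{n=1}^{\infty}b_n^q\Big)^{\frac1q}.
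\end{equation}
No smaller constant can replace $\pi/\sin\frac\pi p$.
\end{theorem}

\begin{proof}
All terms below are non-negative, so sums and integrals may be interchanged.

\smallskip
\noindent\textit{Two estimates for a power series.}
Let $f(z)=\sum_{m\geq1}c_mz^{m-1}\in K^p$ with $c_m\geq0$. We first show that
\begin{align}
\int_0^1f(t)^p\,t^{\frac1q}\,dt&\leq\Gamma\big(\tfrac1p\big)^p\,\|f\|_{K^p}^p\qquad\text{for }p>1,\label{plus}\\
\int_0^1f(t)^p\,t^{-\frac1q}\,dt&\leq\Gamma\big(\tfrac1p\big)^p\,\|f\|_{K^p}^p\qquad\text{for }p\geq2.\label{minus}
\end{align}
Put $w_m=\Gamma(m)/\Gamma(m-\frac1q)$. By H\"older's inequality and \eqref{binomial} with $s=\frac1p$, for $0<t<1$,
\begin{align*}
f(t)^p&\leq\Big(\sum_{m=1}^\infty\frac{t^{m-1}}{w_m}\Big)^{p-1}\sum_{m=1}^\infty w_m^{p-1}c_m^p\,t^{m-1}\\
&=\Gamma\big(\tfrac1p\big)^{p-1}(1-t)^{\frac1p-1}\sum_{m=1}^\infty w_m^{p-1}c_m^p\,t^{m-1}.
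\end{align*}
We multiply by $t^\lambda$, where $\lambda>-1$, and integrate using \eqref{beta}:
\[
\int_0^1f(t)^p\,t^\lambda\,dt\leq\Gamma\big(\tfrac1p\big)^p\sum_{m=1}^\infty A_m(\lambda)\,c_m^p,
\qquad A_m(\lambda)=w_m^{p-1}\frac{\Gamma(m+\lambda)}{\Gamma(m+\lambda+\frac1p)}.
\]
Now we apply \eqref{wendel}. It gives $w_m\leq m^{\frac1q}$ and
\[
A_m\big(\tfrac1q\big)=w_m^{p-1}\,\frac{\Gamma(m+\frac1q)}{m\,\Gamma(m)}\leq m^{\frac{p-1}q}\,m^{\frac1q-1}=m^{p-2},
\]
which proves \eqref{plus}. If $p\geq2$, then $s=\frac1q-\frac1p=\frac{p-2}p$ lies in $[0,1)$, and
\[
A_m\big(-\tfrac1q\big)=w_m^{p-2}\,\frac{\Gamma(m)}{\Gamma(m-s)}\leq m^{\frac{p-2}q}\,m^{\frac{p-2}p}=m^{p-2},
\]
which proves \eqref{minus}.

\smallskip
\noindent\textit{The inequality.}
Exchanging $(p,a_m)$ with $(q,b_n)$ leaves \eqref{variant} unchanged, so we may suppose that $p\geq2$. Let
\[
f(z)=\sum_{m=1}^\infty m^{\frac1p-\frac1q}a_mz^{m-1},\qquad
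g(z)=\sum_{n=1}^\infty n^{\frac1q-\frac1p}b_nz^{n-1}.
\]
Then $\|f\|_{K^p}=\|(a_m)\|_{\ell^p}$ and $\|g\|_{K^q}=\|(b_n)\|_{\ell^q}$, and the left side of \eqref{variant} equals $\int_0^1f(t)g(t)\,dt$. We use H\"older's inequality, then \eqref{minus} for $f$, and \eqref{plus} for $g$ with the roles of $p$ and $q$ exchanged:
\begin{align*}
\int_0^1f(t)g(t)\,dt&\leq\Big(\int_0^1f(t)^p\,t^{-\frac1q}\,dt\Big)^{\frac1p}\Big(\int_0^1g(t)^q\,t^{\frac1p}\,dt\Big)^{\frac1q}\\
&\leq\Gamma\big(\tfrac1p\big)\Gamma\big(\tfrac1q\big)\,\|f\|_{K^p}\|g\|_{K^q}.
\end{align*}
By Euler's formula, this is \eqref{variant}.

\smallskip
\noindent\textit{The constant.}
Suppose that \eqref{variant} holds with a constant $C$. As in \cite[p.~233]{HLP}, take $a_m=m^{-\frac1p}$ and $b_n=n^{-\frac1q}$ for $m,n\leq N$, and let all other terms be zero. Keeping only the pairs with $k=m+n-1\leq N$, we get
\begin{equation}\label{means}
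\sum_{k=1}^N\frac{S_k}k\leq C\sum_{k=1}^N\frac1k,\qquad\text{where}\quad S_k=\sum_{m=1}^km^{-\frac1q}(k+1-m)^{-\frac1p}.
\end{equation}
Observe that $S_k=\frac1{k+1}\sum_{m=1}^k\varphi\big(\frac m{k+1}\big)$ is a Riemann sum of the positive continuous function $\varphi(t)=t^{-\frac1q}(1-t)^{-\frac1p}$ on $(0,1)$. Hence $\liminf S_k\geq\int_\delta^{1-\delta}\varphi(t)\,dt$ for each $\delta\in(0,\frac12)$. Since the harmonic series diverges, \eqref{means} forces $C\geq\liminf S_k$. Letting $\delta\to0$ and using \eqref{beta}, we conclude that
\[
C\geq\int_0^1\varphi(t)\,dt=\Gamma\big(\tfrac1p\big)\Gamma\big(\tfrac1q\big)=\frac\pi{\sin\frac\pi p}.\qedhere
\]
\end{proof}

\begin{remark}
The argument needs the power of $t$. Without it we would require $A_m(0)\leq m^{p-2}$ for both of the conjugate exponents. Stirling's formula gives
\[
A_m(0)=m^{p-2}\Big(1+\frac{3-2p}{2qm}+O(m^{-2})\Big),
\]
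so that bound fails for exponents below $\frac32$. The factor with the larger exponent has room to spare, and the weight passes it to the other factor. For $p=2$, estimate \eqref{minus} is the classical sharpening of Hilbert's inequality with denominator $m+n-\frac32$; see \cite{Ingham}.
\end{remark}

\section{The norm of the Hilbert matrix on $K^p$}

The norm is now obtained by duality, as in \cite{DGP}.

\begin{theorem}\label{norm}
For $1<p<\infty$, the operator $\cH$ is bounded on $K^p$ and
\[
\|\cH\|_{K^p\to K^p}=\frac\pi{\sin\frac\pi p}.
\]
\end{theorem}

\begin{proof}
The map $\sum_{m\geq1}c_mz^{m-1}\mapsto\big(m^{\frac1q-\frac1p}c_m\big)$ is an isometry of $K^p$ onto $\ell^p$. It transforms $\cH$ into the operator
\[
(a_m)\longmapsto\Big(\sum_{m=1}^\infty\Big(\frac nm\Big)^{\frac1q-\frac1p}\frac{a_m}{m+n-1}\Big)_{n\geq1}.
\]
These series converge absolutely for $(a_m)\in\ell^p$, as we see by applying \eqref{variant} to $(|a_m|)$ and a sequence $(b_n)$ with a single non-zero term. The matrix of this operator has positive entries. By the duality of $\ell^p$ and $\ell^q$, its norm on $\ell^p$ is therefore the least admissible constant in \eqref{variant}, and Theorem \ref{main} identifies that constant as $\pi/\sin\frac\pi p$.
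\end{proof}

\end{document}
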